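# A Subcubic Envy-Free Cake Cutting Protocol for Agents with Comparable Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many Robertson–Webb queries are needed to divide an entire cake among $n$ agents with no envy. The known lower bound is $\Omega(n^2)$, and the best reported upper bound is $\tilde O(n^5)$. We give a randomized protocol that returns a complete, exactly envy-free allocation with $O(n^{3-c})$ expected queries, for an absolute constant $c>0$, whenever any two agents' values for a piece are within a constant factor of each other. We assume no smoothness, no bound on precision and no separation between the agents, and the known lower bound already holds for such instances. Showing $n$ pieces to all agents costs $n^2$ queries. Our protocol separates polynomially many agents from the rest for each such pass over the cake.

## 1 Introduction

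In envy-free cake cutting, the interval $[0,1]$ must be divided among $n$ agents so that nobody prefers another agent's share. A protocol learns the valuations only through cut and evaluation queries, and the basic question is how many queries it needs.

Brams and Taylor [6] gave a finite protocol, and Aziz and Mackenzie [3, 4] gave the first bounded ones. Amanatidis et al. [1] reduced the count for four agents to 171, and pointed to the distance between the general upper bound and Procaccia's $\Omega(n^2)$ lower bound [13]. That distance shrank sharply in 2026. After the exponential bound of Ye and Bai [18], Mackenzie and Suzuki [12] obtained $\tilde O(n^{30})$ expected queries, and Farhadi and Hajiaghayi [9] obtained $O(n^{12}\log n)$. Aziz [2] gave a deterministic protocol with $O(n^6\log n)$ queries. He also reports a research note of Mackenzie and Suzuki with $\tilde O(n^5)$ expected queries.

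The question is now the exponent, and there is a natural obstacle at 3. Showing $n$ new pieces to all agents costs $n^2$ queries; call this a *pass*. The protocols above work in rounds that cost at least one pass, and a round is only guaranteed to settle one agent or one pair. A cubic lower bound has even been announced, without a public proof (see [9, Section 4]).

*Contribution:* We go below the cubic obstacle for all instances in which the agents' values for every piece are within a constant factor of each other (Theorem 1). The quadratic lower bound of [9] is proved within this class, with densities in $[1/2,3/2]$. The class contains nearly identical agents whose disagreements occur at many different, arbitrarily small scales, so no fixed precision suffices for it. We know of no earlier bound for this class that is better than the general ones.

The result falls short of settling the problem in two ways. It needs the bounded ratio, and the saving in the exponent is small: our unoptimized parameters give $O(n^{3-1/1500})$. As in [2, 9], we count queries and not computation.

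*Further related work:* Other restricted settings rely on a finite description of the valuations, such as piecewise linear densities [11], or on a random instance [7]. Our bound depends on neither. Its expectation is only over the protocol's own choices.

### An Overview of the Algorithm

The main task is to remove a small envy from given bundles, using a reserve of cake. Money could do this. Cake is noisy money, because a piece cut to the right value for one agent is slightly wrong for the others, so each payment creates new envy. A round of our protocol works as follows, where $L$ is a small power of $n$.

*Phase One.* We sample the reserve and measure how far each agent is from a random *pivot* agent. The $L$ most distant agents are the *outsiders*, and $D$ bounds the noise of all the others. We then turn disagreement of order $D$ into a partial allocation that splits the agents into two sides of more than $L$ agents each, with a strict margin between the sides. Sometimes this needs a larger sample, but then both sides are correspondingly larger.

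*Phase Two.* We make the payments, leaving envy of order $D$ up to a polynomial factor. The outsiders may be far noisier than this, each at her own scale. They receive many selected pieces, in amounts graded by their noise. Everyone else receives the matching amount as a few long intervals, which keeps the cost at $\tilde O(1)$ passes.

*Phase Three.* An auction reduces the remaining envy far below the margin of Phase One. The two sides can then be treated independently.

### Similarities and Differences with Earlier Protocols

We finish the division by making one group dominate the rest, as in [1, 3, 4, 6]. The repair of slightly envious bundles appears in [2, 12, 14], and we use the repair of [2] for small groups. Computing subsidies [10] and paying them with randomly placed pieces, protected by margins, is the approach of [12]. Our auction is the standard one [5, 8], run with coins in place of money. The new ingredients are the graded payment of Section 5 and the construction of large splits in Section 6.

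## 2 Preliminaries

A *piece* is a finite union of intervals. Agent $i$ has a nonnegative, additive, nonatomic valuation $v_i$. An *allocation* gives the agents disjoint pieces, their *bundles*, and the unallocated cake is the *residue*. The allocation has *envy at most $e$* if $v_i(X_j)\le v_i(X_i)+e$ for all $i,j$, and it is *envy-free* if this holds with $e=0$.

To *amend* an allocation is to permute its bundles and add cake to them. If the result is envy-free then nobody has lost value, since her old bundle lies inside some new one.

**Definition 1.** An instance is *$\Gamma$-bounded* if $v_i(X)\le\Gamma v_j(X)$ for all agents $i,j$ and all pieces $X$.

Throughout, $\Gamma$ is a known constant, and hidden constants may depend on it. We call $|X|=v_1(X)$ the *length* of $X$, so that $|X|/\Gamma\le v_i(X)\le\Gamma|X|$. Uniform points are uniform with respect to length unless we say otherwise.

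### The Robertson–Webb Model

An evaluation query returns $v_i([x,y])$. A cut query returns a point $y$ at which $v_i([x,y])$ has a given value [15]. Arithmetic and uniform random reals are free.

### Conventions on Points and Probabilities

Whenever we cut at a new point, every agent evaluates the cake up to that point. A point thus costs $O(n)$ queries, and all values of all pieces in hand are known. We therefore count points. We view any piece as a circle by joining its intervals, and speak of its *arcs*.

The notation $\tilde O$ hides powers of $\log n$. "With high probability" (w.h.p.) means with probability at least $1-n^{-5}$, with constants chosen to cover the polynomially many events involved. We assume that $n$ exceeds a constant $n_0(\Gamma)$; smaller groups are handled by the protocols of [2]. Let $L$ be the largest power of two not exceeding $n^{1/1400}$.

We use two known tools.

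**Lemma 1.** *Let $a_{iY}$ be real values of $n$ agents for at least $Kn$ items.*

*(a) We can give each agent $K$ items and set prices $p_Y\ge0$, zero on unsold items, so that each of her items maximizes $a_{iY}-p_Y$. We call this maximum her* level.

*(b) Suppose that each agent has $K+1$ designated items within $e$ of her most valuable item, and no item is designated twice. Then all prices are $O(eK\log n)$.*

*(c) If $K=1$, there are $n$ items, and each agent has one such designated item, then the prices can be taken in $[0,ne]$.*

*Proof.* Part (a) is assignment duality [16].

For (b), shift each agent's values so that her largest is $0$. Let $m(x)$ count the agents of level below $-x$. For $x\ge e$, their designated items cost more than $x-e$. These items are therefore sold, to agents of level below $-(x-e)$. Hence $(K+1)m(x)\le K\,m(x-e)$, and all levels are at least $-O(eK\log n)$. A price is at most minus the level of its buyer.

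For (c), suppose that the sorted prices have a gap larger than $e$. The agents whose designated items lie below the gap prefer them to every item above it, so they hold exactly the items below it. We can lower all prices above the gap until the gap equals $e$. Finally, shift the least price to $0$. ∎

**Lemma 2** (the Repair lemma of Aziz [2]). *Suppose that $m\ge 2$ agents hold bundles, $U$ is a further piece with $v_i(U)>0$ for all $i$, and the envy of each agent $i$ is at most $v_i(U)/(8m^2)$. With $O(m^5\log m)$ queries the allocation can be amended, using parts of $U$, so that it is envy-free.*

## 3 The Algorithm

**Theorem 1.** *On every $\Gamma$-bounded instance, the Main Protocol terminates with probability one and returns a complete envy-free allocation. It makes $O(n^{3-1/1500})$ queries in expectation.*

Most of the work goes into the following statement.

**Theorem 2.** *Given a piece $R$ and an allocation with envy at most $|R|/(2\Gamma n)^{200}$, the protocol Repair amends the allocation with parts of $R$ so that it is envy-free. It uses $\tilde O(n^{2-1/1400})$ points in expectation.*

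For now we treat four subroutines as black boxes. Each has its stated property w.h.p.

**Core property.** For any piece $R$ and $\eta\ge|R|/n^{O(1)}$, Core returns an allocation with envy at most $\eta$ whose total length is between $\Omega(|R|/\log^5n)$ and $|R|/2$. It uses $\tilde O(n)$ points.

**Correction property.** For $\eta\ge e/n^{O(1)}$, Correction amends an allocation with envy at most $e$ so that its envy is at most $\eta$. It uses $\tilde O(n)$ points and a piece of length $n^8e$.

The other two subroutines work on a piece $R$, and we write $\ell=|R|/n^{100}$. They use at most $|R|/n^{50}$ of it.

**Split property.** On input $R$ and $k_0\in\{0,L\}$, Split returns a *calibration* of $R$, which includes a number $D\ge0$. If $D>0$, it also returns an allocation called the *layer*, a number $g\in[D\ell/n^8,\ell]$, and a partition of the agents into two sides of at least $k>k_0$ agents each. The layer has envy at most $g/n^{250}$, and every agent prefers her bundle in it by at least $g$ to every bundle of the other side. Split uses $O(n^{3/2})$ points, and $\tilde O(nk/L)$ points if $k_0=L$. When $D=0$ it uses $\tilde O(n)$ points.

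**Payment property 1.** Given a calibration, any allocation with envy at most $\ell/n^3$ can be amended so that its envy is at most $nD\ell$. This uses $\tilde O(n)$ points.

**Payment property 2.** Given a calibration with $k_0=0$, we can set aside a piece $W\subseteq R$ with the following property. For any $x\le\ell/100$, any later allocation with envy at most $\ell/n^3$ can be amended so that its envy is $O(D\ell)$, using all of $W$ except a part of length $\Theta(nx)$. This uses $\tilde O(n)$ points.

> **Repair**(allocation, $R$)
>
> *Phase One*
> 1. Run Split on $R$ with $k_0=L$.
>
> *Phase Two*
>
> 2. Amend the allocation by Payment property 1. If $D=0$, return it.
>
> *Phase Three*
>
> 3. Run Correction to reach envy at most $g/n^{250}$, and add the layer.
> 4. Run Repair on each side, with its own unused piece of length $g/(4\Gamma)$.

To *shrink* a piece $R$, we run Core with $\eta=|R|/n^{201}$, and then Repair with the rest of $R$. This gives an envy-free allocation of an $\Omega(\log^{-5}n)$ fraction of $R$. Hence $O(\log^6n)$ repetitions reduce the residue by any fixed power of $n$.

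> **Main Protocol**($C$)
>
> 1. Run Split on $C$ with $k_0=0$. If $D>0$, run Repair on the layer with an unused piece of length $g/(4\Gamma)$.
> 2. If $D\le n^{-202}$:
>    - Set aside $W$, and shrink the other unallocated cake to length at most $\ell/n^4$.
>    - Add what is left of it to one bundle of the allocation produced by the shrinking.
>    - Amend that allocation by Payment property 2 with $x=n^{201}D\ell$.
>    - If $D=0$, return it. Otherwise run Repair on it with the rest of $W$.
> 3. Shrink the residue to length at most $g/(2\Gamma)$.
> 4. Divide the residue among the smaller side by the Main Protocol.

### 3.1 Proof of Correctness of the Main Protocol

Every guarantee used below is an inequality between known values, so it can be checked. If a subroutine fails or exceeds its bound on points, we restart the current call. This changes the expected cost by a constant factor.

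*Proof of Theorem 2.* If $D=0$, step 2 leaves no envy. Otherwise it leaves envy at most $nD\ell\le n^9g$, so Correction applies. After step 3 the envy is at most $2g/n^{250}$, and every agent prefers her bundle by at least $g/2$ to every bundle of the other side.

The recursive calls therefore satisfy the hypothesis of the theorem. They lower nobody's value, and they add at most $g/4$ to any bundle in anybody's valuation. So no envy arises between the sides, and by induction none remains within a side.

A call on $m\le n$ agents uses $\tilde O(km^{1-1/1400})$ points outside its recursive calls, where $k$ is at most the size of its smaller side. Charge these points to the agents of that side. An agent is on the smaller side at most $\log_2n$ times, so the total is $\tilde O(n^{2-1/1400})$. Calls with $D=0$ end the recursion and use $\tilde O(n)$ points in all. ∎

*Proof of Theorem 1.* In step 1, Repair lowers nobody's value and adds at most $g/4$ to each bundle. Every agent therefore stays with a bundle of her own side, and the layer becomes envy-free with margins of at least $3g/4$.

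In step 2, Payment property 2 leaves envy $O(D\ell)$ and a residue of length $\Theta(n^{202}D\ell)$. If $D=0$, we have a complete envy-free allocation. Otherwise Repair applies, and the residue has length at most $n^{O(1)}g$. If step 2 is skipped, then $g\ge|C|/n^{310}$, and the same bound holds.

So step 3 needs $O(\log^6n)$ repetitions. The union of all allocations made so far is envy-free, and it keeps the margins of the layer. The residue is worth at most $g/2$ to everyone, so step 4 creates no envy.

*Counting Queries:* One call of the Main Protocol runs Repair $\tilde O(1)$ times and makes $O(n^{3/2})$ other points. This costs $\tilde O(n^{3-1/1400})$ queries, and the number of agents at least halves in step 4. ∎

## 4 The Core and Correction Protocols

Fix a piece $R$ and put $\nu_i=v_i(R)/|R|$. A *$\gamma$-mixture* of length $x$ is a union of $O(\gamma^{-2}\log n)$ equally long arcs of total length $x$, each drawn uniformly from the unused part of $R$. Suppose that at most $\gamma|R|$ has been used. Then boundedness and Azuma's inequality show that w.h.p. the mixture is worth $(1\pm O(\gamma))\nu_ix$ to every agent $i$.

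**Lemma 3.** *Let $K$ be a constant, $x\le|R|/(n\log^5n)$ and $\eta\ge x/n^{O(1)}$. With $\tilde O(n)$ points we can give each agent $K$ pieces, and find numbers $U_i=(1\pm0.01)\nu_ix$, such that agent $i$ values every piece at most $U_i$ and her own pieces at least $U_i-\eta$.*

We call these pieces *coins* of denomination $x$ and precision $\eta$. The case $K=1$ gives the Core property.

*Proof.* Measure the values of agent $i$ in units of $\nu_i$, and let $\gamma=\log^{-3}n$. Give each agent $K+T$ mixtures of length $x$, where $T=O(\log n)$. Her pieces are within $e=O(\gamma x)$ of her most valuable piece.

We halve $e$ at the cost of one piece per agent. Apply Lemma 1(a) with one piece fewer per agent. By Lemma 1(b), the prices are at most some $B=O(e\log^2n)$. Add a mixture of length $B-p_Y$ to each sold piece $Y$, and drop the unsold pieces. Every agent's pieces are now within $O(\gamma B)\le e/2$ of her most valuable one.

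After $T$ such steps the error is at most $\eta$. The additions to one piece have total length $O(x/\log n)$. ∎

Different agents value the denominations in slightly different ratios. The next lemma nevertheless builds a common scale of prices from $O(\log n)$ denominations.

**Lemma 4.** *Let $e/n^{O(1)}\le\eta\le e/2$. With $\tilde O(n)$ points and a piece of length $n^8e$ we can build a* ladder. *This consists of nonincreasing functions $V_i$ on a common range of integers, and marks $0=p_0<p_1<\dots<p_{n^2}$, such that:*

1. *$V_i(p)-V_i(p+1)\le\eta$.*
2. *$V_i(p_{s-1})-V_i(p_s)\ge2e$, $\;V_i(0)-V_i(p_s)=O(s^3e)$, and $V_i(0)=O(n^6e)$.*
3. *For any $p$, agent $i$ can form a piece, a* purse of rank $p$, *that is worth at least $V_i(p)-\eta$ to her and at most $V_j(p)$ to each agent $j$. All agents can do this twice, with disjoint purses.*

*Proof.* Let $m$ be least with $2^m>n^2$. Take denominations $x_t=2^{-t}x_0$ for $t=1,\dots,T$, where $x_{3m}=3\Gamma e$ and $x_T\le\eta/(2\Gamma)$. Give each agent six coins of each denomination, with precision $\eta/(3T)$. Let $U_i^t$ be the numbers from Lemma 3.

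A vector $d\in\{0,1,2,3\}^T$ has value $\sum_td_tU_i^t$ to agent $i$. Rank the vectors $0,1,2,\dots$ in decreasing lexicographic order. Let $V_i(p)$ be her largest value for a vector of rank at least $p$. Her purse is such a vector, made of her own coins. This gives (3).

Compare a vector with the next smaller one. Either the last digit drops by one, or some digit $t<T$ drops by one and all later digits change from $0$ to $3$. In the second case the value does not drop, because $3U_i^{t+1}\ge U_i^t$. This gives (1).

The marks are the ranks of the vectors that have digit $2$ on a subset of $\{3,6,\dots,3m\}$ and digit $3$ elsewhere. For each $t$, the numbers $U_i^a$ with $a>t$ and $3\mid a$ sum to less than $U_i^t$. So a marked vector is worth more than every lexicographically smaller vector, and $V_i$ at a mark is the value of that vector. The denominations $x_3,x_6,\dots$ fall by a factor of $8$ each time, which gives (2). ∎

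**Lemma 5.** *Suppose that we have a ladder with parameters $e,\eta$, and a family of pieces. Suppose that each agent has $K\in\{1,2\}$ designated pieces within $e$ of her most valuable piece, and no piece is designated twice. Then we can give each agent one piece and one purse, and find numbers $U_i$, such that agent $i$ values every bundle at most $U_i$ and her own at least $U_i-2\eta$. If $K=2$, then $U_i-V_i(0)$ is within $O(e\log^3n)$ of her value for her most valuable piece.*

*Proof.* Start with all prices $p_Y=0$. While some agent holds no piece, she takes a piece maximizing $v_i(Y)+V_i(p_Y)$, evicts its holder, and raises $p_Y$ by one. Every holder is always within $\eta$ of her best choice, and every piece of positive price is held.

Suppose that agent $i$ is about to take a piece of price at least $p_{s_0}$. For $1\le s\le s_0$, let $A_s$ consist of $i$ and the holders of pieces of price at least $p_s$. Consecutive marks differ in value by more than $e+\eta$. Hence every designated piece of an agent in $A_s$ has price above $p_{s-1}$. This gives $|A_{s-1}|\ge K|A_s|+1$ for $s\ge2$. So $s_0\le n$, and $s_0\le1+\log_2n$ if $K=2$.

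The prices thus stay within the ladder, and the auction ends. Give each holder a purse whose rank is the price of her piece, and put $U_i=\max_Y(v_i(Y)+V_i(p_Y))$. The last claim follows from Lemma 4(2). ∎

The case $K=1$ gives the Correction property.

## 5 The Payment Protocol

Fix $R$ and an agent, the *pivot*, with valuation $\mu$. The *size* of a piece is its $\mu$-value. We use three kinds of random arcs of $R$.

- A *sample piece* has a uniform starting point and a length uniform in $[\ell/\Gamma,2\Gamma\ell]$. Its distribution does not depend on the pivot.
- A *short piece* has a starting point uniform with respect to $\mu$ and a size uniform in $[\ell,2\ell]$.
- A *long piece of order $s$*, for $0\le s\le\log_2L^7$, has such a starting point and size $3\cdot2^s\ell$.

By boundedness, any event is at most $O(1)$ times as likely for a short piece as for a sample piece. A long piece is tiled by long pieces of each smaller order. Cutting each tile of order $0$ at a uniform point of its middle third tiles it by short pieces. The tiles are dependent, but each has the stated distribution.

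All these arcs are so small that w.h.p. none of them meets any cake drawn or used before. Let $q=\log^{-2}n$, let $\rho=L^{-8}$, and let $r$ be a sufficiently large constant multiple of $\log n$. A *pack* is a union of $r$ independent short pieces.

### Calibration

1. For the short pieces and for each order of long pieces, draw $\tilde O(1)$ examples and take the empirical $(q/2)$-quantile of $v_i/\mu$. Let $c_i$ be the least of these quantiles.

2. Draw $n$ sample pieces. Let $\tau\ge0$ be least such that, for some set $A$ of at most $n/L^{17}$ agents, all but $\rho n$ of the pieces $t$ satisfy $v_i(t)\le(1+\tau)c_i\mu(t)$ for every $i\notin A$. Discard the exceptions.

3. Apply Lemma 1(a) to $A$, with $K=L^8$ and values $\log(v_i(t)/\mu(t))$. Include an ample supply of dummy items worth $\log((1+\tau)c_i)$ to agent $i$. Write her level as $\log w_i$, and the price of $t$ as $\log(p(t)/\mu(t))$. For $i\notin A$ put $w_i=(1+\tau)c_i$. Define $u_i\ge\tau$ by $w_i=(1+u_i)c_i$. A piece is *safe* if $v_i\le w_i\mu$ on it for every $i$.

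4. Let $D$ be the $(k_0+1)$-th largest $u_i$. The *outsiders* are the at most $L$ agents with $u_i>D$.

5. Draw $n$ packs, and discard those containing an unsafe short piece. Apply Lemma 1(a) to the outsiders, with $K=L^8$ and values $\log(v_i(t)/(w_i\mu(t)))$. Write the levels as $\log(1-\theta_i)$ and the prices as $\log(p(t)/\mu(t))$. Put $\theta_i=0$ for all other agents.

This uses $\tilde O(n)$ points. By boundedness, $c_i$, $w_i$, $1-\theta_i$ and $p(t)/\mu(t)$ are all $\Theta(1)$. Also $\theta_i\ge0$, since the retained packs are safe.

**Lemma 6.** *W.h.p. the calibration has the following properties.*

1. *A short piece, or a long piece of any order, has $v_i<c_i\mu$ with probability at most $q$. For each $i$, one of these kinds of piece has $v_i\le c_i\mu$ with probability at least $q/4$.*
2. *A short piece is safe with probability $1-O(\rho)$. With probability $1-O(r\rho)$, a pack satisfies $v_i\le(1-\theta_i)w_i\mu$ for every $i$.*
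3. *Each agent $i$ with $u_i>\tau$ owns $L^8$ sample pieces $t$ such that $v_j(t)\le w_jp(t)$ for all $j$, with equality for $j=i$.*
4. *Each outsider $i$ owns $L^8$ packs $t$ such that $v_j(t)\le(1-\theta_j)w_jp(t)$ for all $j$, with equality for $j=i$.*
5. *For an outsider $i$, a short piece has $v_i/w_i\ge\mu-2r\theta_i\ell$ with probability at least $0.9$.*

*Proof.* Part 1 is a Chernoff bound, and parts 3 and 4 restate Lemma 1(a).

For part 2, fix the numbers $c_i$. The event that a piece is unsafe is determined by $\tau$, the set $A$, and one threshold for each agent of $A$. Such events have $n^{O(n/L^{17})}$ traces on $2n$ pieces. By the Vapnik–Chervonenkis theorem [17], w.h.p. all their empirical frequencies are accurate to $O(\sqrt{\log n/L^{17}})\le\rho$. In the sample, only the discarded and the sold pieces can be unsafe, and there are at most $2\rho n$ of them. This proves the first claim. The same argument applies to the packs, with one threshold for each outsider.

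For part 5, let $x$ be the largest number such that a short piece has $\mu-v_i/w_i\ge x$ with probability at least $0.1$. W.h.p. each of the $n$ packs contains such a piece. A retained pack consists of safe pieces and has size at most $2r\ell$. Hence $\theta_i\ge x/(2r\ell)$. ∎

### Paying for a Menu

**Definition 2.** A *menu* in units $(w_i)$ is a list of entries, one or two for each agent. An entry consists of a piece $Y$, its *kernel*, and a *payment* $y\ge0$. It is *worth* $v_i(Y)/w_i+y$ to agent $i$. The kernels are disjoint and may be empty. We require that each agent's own entries have the largest worth to her, and we call this worth her *level* $z_i$.

Lemma 1 produces menus: pay each sold item a common constant minus its price.

**Lemma 7.** *Consider a menu in units $(w_i)$ with payments at most $X\le L^7\ell\log^6n$, and let $\varepsilon=L^5D\ell+\tau X$. With $\tilde O(n)$ points we can add cake to the kernels and give each agent one resulting piece per entry, so that:*

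- *each of her pieces is within $\tilde O(\varepsilon)$ of her most valuable piece;*
- *her most valuable piece has value $w_i(z_i+h_i)\pm\tilde O(\varepsilon+L^2\theta_i\ell)$, where $h_i$ depends only on the calibration.*

*One calibration can serve three menus.*

*Proof.* We measure the values of agent $i$ in units of $w_i$. We first plan the additions in terms of two ideal goods. A unit of the first is worth $1$ to everyone. A unit of the second is worth $1-\theta_j$ to agent $j$.

*The plan.* The agents with $\theta_i=0$ form one class. Sort the positive numbers $\theta_i$ in decreasing order, and begin a new class whenever the next number is at most $1-1/L$ times the previous one. Within a class, the numbers differ by a factor of at most $4$. Below each positive class, put a threshold halfway between its least number and the next smaller number, which may be $0$. There are at most $L$ thresholds.

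Let $Z=3rL^4\ell$. Start an entry of agent $i$ with $y+10\ell$ units of the first good, where $y$ is its payment, and $LZ$ units of the second. For each threshold $\varphi<\theta_i$, exchange $Z$ units of the second good for $(1-\varphi)Z$ units of the first. Call the resulting amounts $\alpha$ and $\beta$.

Each agent makes exactly the exchanges that benefit her. So her own planned entries are her best ones, and they are worth $z_i+h_i$ for a number $h_i$ that does not depend on the menu.

Suppose that $i$ and $j$ are in different classes. The threshold just below the higher class lies between $\theta_i$ and $\theta_j$, at distance at least $\max(\theta_i,\theta_j)/(8L)$ from both. So $j$ prefers her own planned entries to those of $i$ by at least
$$\frac{Z}{8L}\max(\theta_i,\theta_j)=\Omega\big(rL^3\ell\max(\theta_i,\theta_j)\big).\tag{1}$$

*Exact amounts.* Any amount between $10\ell$ and $O(\ell)$ is a sum of $O(1)$ amounts $y'\in[2.5\ell,3.5\ell]$. We realize $y'$ by two arcs with independent $\mu$-uniform starting points. Their sizes are $x$ and $y'-x$, where $x$ is uniform subject to both lying in $[\ell,2\ell]$. Each arc has at most twice the density of a short piece.

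We redraw until both arcs are safe and are good for their recipient $i$. For an outsider, good means the inequality of Lemma 6(5). For any other agent it means $v_i\ge c_i\mu$. A draw succeeds with probability at least $1/2$. We call this *finishing*.

*An entry of an agent $i$ who is not an outsider.* Here $\beta=LZ$, which is the total size of $r$ long pieces of order $\log_2L^5$. Draw $r$ such pieces independently. Taking one short tile from each gives a pack, so their union is tiled by $2L^5$ packs. By Lemma 6(1) and 6(2), with probability $1-o(1)$ the union is worth at most $(1-\theta_j)\beta$ to every $j$, and at least $\beta/(1+u_i)$ to $i$. Redraw until this holds.

If $u_i>\tau$, realize $\alpha$ by her own sample pieces, counted at their prices, until the remainder is between $10\ell$ and $O(\ell)$. Then finish. If $u_i=\tau$, use $\tilde O(1)$ long pieces in place of her own pieces, following the binary expansion of $\alpha/(3\ell)$. Redraw each of them until it is safe and has $v_i\ge c_i\mu$.

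Nobody values the result above the plan. Agent $i$ values it below the plan by $O(rL^5D\ell+\tau X)$ at most.

*An entry of an outsider $i$.* Use her own packs, counted at their prices, until the amount missing from $\beta$ is some $\delta=O(r\ell)$. Add $(1-\theta_i)\delta$ to $\alpha$, and realize $\alpha$ by her own sample pieces and finishing. Agent $j$ values the result above the plan by at most $|\theta_j-\theta_i|\delta$. Agent $i$ values it below the plan by at most $O(r\theta_i\ell)$.

*Removing envy within the positive classes.* Consider a class whose largest number is $\theta>0$. It has at most $2L$ entries, and the envy among them is $O(r\theta\ell)$. Apply Lemma 2 to these entries, with an unused piece of length $O(rL^2\theta\ell)$. This removes the envy within the class and lowers no member's value.

All errors and additions involving a positive class are $o(1)$ times the margin (1). So outsiders envy nobody, and every other agent values every piece at most at her planned level. Both claims follow.

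*Counting Queries:* Owned pieces were cut during the calibration, and three menus need fewer than $L^8$ of them per agent. Each entry needs $\tilde O(1)$ new arcs, and the calls to Lemma 2 need $\tilde O(L^6)$ points. ∎

*Proof of Payment property 1.* By Lemma 1(c), the bundles form a menu with one entry per agent and payments at most $\ell$. Since $\tau\le D$, Lemma 7 leaves envy $\tilde O(L^5D\ell)\le nD\ell$. ∎

*Proof of Payment property 2.* Here $u_i\le D$ for all $i$. Arrange the agents in a cycle, and consider a long piece of order $0$. Call a cut in its middle third *good for $(i,i+1)$* if both parts are safe and have $v_j\ge c_j\mu$ for $j\in\{i,i+1\}$. By Lemma 6, a random cut of a random such piece is good with probability $1-o(1)$. By testing $O(\log n)$ cuts per piece, we find for each $i$ two pieces in which at least $98\%$ of the cuts are good. These $2n$ pieces form $W$.

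Given an allocation, apply Lemma 1(c) in units $(w_i)$. After permuting the bundles and subtracting the mean, we get payments $y_i$ with $\sum_iy_i=0$ and $|y_i|=O(\ell/n^2)$ that remove all envy.

From the two pieces of $(i,i+1)$, give agent $i$ prefixes of total size $3\ell+y_1+\dots+y_i$. Leave an arc of size $x$ after the first prefix unallocated, and give the two suffixes to agent $i+1$. If the size of the first prefix is uniform in $[1.1\ell,1.9\ell]$, then all three cuts are good with probability at least $0.9$. Redraw until they are.

Agent $i$ receives total size $6\ell-x+y_i$. In units $(w_j)$, nobody values this above its size, and she values it at most $O(D\ell)$ below its size. ∎

## 6 The Split Protocol

Split looks for two menus that many agents rank in opposite ways. Recall that $\nu_i=v_i(R)/|R|$.

**Definition 3.** A *$k$-certificate* for a calibration consists of a number $G\in[D\ell,n\ell]$ and two menus. Both menus have two entries per agent and payments at most $X$, and all their kernels are disjoint. For $k$ agents the first level exceeds the second by at least $G+L^4\theta_i\ell$, and for $k$ agents the second exceeds the first by at least this much. Moreover, one of the following holds.

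- (a) The units are $(w_i)$, $\;X\le L^7\ell\log^6n$, and $G\ge\sqrt L\,(L^5D\ell+\tau X)$.
- (b) The units are $(\nu_i)$, and $X\le L^2G$.

Let $h=\Theta(\log^5n)$ be a multiple of $r$, and let $H=L^{27}$. A *block* is a union of $h$ independent long pieces of the highest order. Searching for a certificate among given kernels needs no queries.

> **Split**($R,k_0$)
>
> 1. Calibrate $R$ for $O(\log n)$ random pivots. If some calibration has $D=0$, return it.
> 2. Draw $10n$ blocks for each pivot. Look for a $(k_0+1)$-certificate of type (a) whose kernels are blocks or empty.
> 3. If there is none, draw $nH^{11}$ sample pieces. Look for an $H^{12}$-certificate whose kernels are unions of them.
> 4. If there is none, do the same with $nH^{23}$ sample pieces and $k=H^{24}$.
> 5. Return the calibration of the certificate found, and the layer given by Lemma 8.

**Lemma 8.** *A $k$-certificate yields a layer as in the Split property. This takes $\tilde O(n)$ points for type (a) and $\tilde O(nL^6)$ points for type (b).*

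*Proof.* Pay for both menus. For type (a), use Lemma 7. For type (b), replace each payment by an $L^{-3}$-mixture of that length. In either case, each agent's two pieces are within $G/L^{1/3}$ of her most valuable piece from that menu.

Let $\eta=G/n^{300}$. Build one ladder with $e=G/L^{1/3}$, and apply Lemma 5 with $K=2$ to each of the two families. This gives two allocations, with numbers $U_i$ and $U_i'$. The terms $h_i$ and $V_i(0)$ cancel in $U_i-U_i'$, and the other errors are $o(G+L^4\theta_i\ell)$. So $U_i-U_i'\ge\Omega(G)$ for $k$ agents, and $U_i-U'_i\le-\Omega(G)$ for $k$ agents.

Build a second ladder $V'$ with $e'=G/n^7$ and the same $\eta$, and put
$$d_i(s)=U_i-U_i'-\big(V_i'(0)-V_i'(p_s)\big).$$
The bracket is $O(G/n)$, so it changes the sign for none of those $2k$ agents. Each step in $s$ lowers $d_i(s)$ by at least $2e'$. So each agent has $|d_i(s)|<e'$ for at most one $s$, and some $s$ has $|d_i(s)|\ge e'$ for all $i$.

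An agent with $d_i(s)>0$ takes her first bundle and a purse of rank $p_s$. Every other agent takes her second bundle and a purse of rank $0$. The envy is at most $3\eta$, and the margin between the two sides is at least $e'-3\eta$. Take $g=e'/2$. ∎

**Lemma 9.** *W.h.p. Split returns in step 1 or finds a certificate.*

*Proof.* We analyze an ideal market that the protocol does not know. Apply assignment duality to the distribution of a sample piece $t$, with values $\log v_i(t)$. This gives weights $\omega_i>0$ and a possibly randomized assignment of sample pieces to agents. Each agent is assigned probability $1/n$, and only pieces on which she attains $\pi(t)=\max_jv_j(t)/\omega_j$. Define her *relative slack* by
$$s_i(t)=1-\frac{v_i(t)}{\omega_i\pi(t)}.$$
By boundedness, the weights are within constant factors of each other, and $s_i(t)\le1-\Omega(1)$.

Let $\sigma\ge0$ be least such that all but $n/L^{17}$ agents satisfy $\Pr[s_i(t)>\sigma]\le L^{-9}$. Call these agents *typical*. None of this depends on the pivots, so w.h.p. some pivot is typical. Fix its calibration, assume $D>0$, and scale the weights so that the pivot has weight $1$. Then $\mu(t)\le\pi(t)=\Theta(\ell)$. We claim that
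$$c_i\le(1+O(\sigma))\,\omega_i\ \text{ for all }i,\qquad c_i\ge(1-\sigma)\,\omega_i\ \text{ for typical }i,\qquad\tau=O(\sigma).\tag{2}$$

Except with probability $O(L^{-9})$, a sample piece or a short piece has $\pi\le\mu/(1-\sigma)$. With Lemma 6(1), this gives the first bound.

For typical $i$, all short tiles of a long piece have $v_i\ge(1-\sigma)\omega_i\mu$, except with probability $O(L^{-2})<q/4$. With Lemma 6(1), this gives the second bound.

Thus a sample piece with $\pi\le\mu/(1-\sigma)$ has $v_i\le c_i\mu/(1-\sigma)^2$ for all typical $i$ at once. W.h.p. all but $\rho n$ of the pieces in the calibration are of this kind. Taking $A$ to be the atypical agents gives the third bound.

**Case A: $\sigma\le D/L$.** We find a certificate in step 2. Let $Q=3hL^7\ell$ be the size of a block. By Lemma 6(2), with probability $1-o(1)$ all short tiles of a block are safe, and the block has $v_i\le(1-\theta_i)w_iQ$ for all $i$. Keep only such blocks.

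Fix an agent $i$, and tile a block by the kind of piece given for her by the second claim of Lemma 6(1). In each of its $h$ long pieces, the tiles with $v_i\le c_i\mu$ have an expected share of at least $q/8$ of the size. So their share is at least $q/16$ with probability at least $q/16$. By independence, w.h.p. these tiles have total size $\Omega(q^2Q)$ in every block. Hence every kept block satisfies
$$v_i/w_i\le Q-\max\{\theta_iQ,\ \Omega(q^2u_iQ)\}.$$

Now let $i$ be typical with $u_i=\tau$; there are at least $n/2$ such agents. By (2), a block has $v_i/w_i\ge(1-O(\sigma))Q$ with probability $1-o(1)$. W.h.p. this holds for more than $2n$ kept blocks.

Apply Lemma 1(a) to the kept blocks, with $K=2$ and values $v_i/w_i$. Each agent of the last paragraph has an unsold block of that value, so her level is at least $(1-O(\sigma))Q$. All prices are at most some $X_0=O(Q)$. Paying $X_0$ minus the price gives one menu.

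Put $G=q^2DQ/\log n$. The other menu has empty kernels and all payments equal to $X_0+Q-2G$. The $k_0+1$ agents with the largest $u_i$ have $u_i\ge D$, so they prefer this menu by at least $G+L^4\theta_i\ell$. The typical agents with $u_i=\tau$ have $\theta_i=0$, and they prefer the blocks by at least $G$. Condition (a) holds because $G=\Theta(L^7D\ell)$, $X=O(Q)$ and $\tau=O(D/L)$.

**Case B: $\sigma>D/L$.** We use the units $(w_i)$ if $\sigma\le L^{-9}$, and the units $(\nu_i)$ otherwise. Let $\kappa_i=\Theta(1)$ be $\omega_i$ divided by the unit of agent $i$.

A *$Q$-basket* is a union of sample pieces whose values of $\pi$ sum to $Q-y$ for some $0\le y=O(\ell)$, offered with payment $y$. The *slack* of agent $i$ on it is $s=\sum_ts_i(t)\pi(t)$. The basket is worth
$$\kappa_i(Q-s)-(\kappa_i-1)y\tag{3}$$
to her. We form baskets by taking pieces in order until their sum is within $O(\ell)$ of $Q$.

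A *reference family* has $H^2$ baskets for each agent, made of pieces assigned to her, on which her slack is zero. Apply Lemma 1(a) to it with $K=2$. By (3) and Lemma 1(b), the prices are $O(\ell\log n)$. Call an agent *steady* if one of her baskets is unsold. All but $2n/H^2$ agents are steady. Every level is at most $\kappa_iQ+O(|\kappa_i-1|\ell)$, and the level of a steady agent is at least $\kappa_iQ-O(|\kappa_i-1|\ell)$.

We divide the sample into three equal parts, two for reference families and one for further baskets. All counts of available pieces below hold w.h.p. by Chernoff bounds.

Suppose first that $\sigma\le L^{-9}$ and that at least $4n/H^2$ agents have $\kappa_i>1+L^2\sigma$. Take $Q=L^7\ell$. Compare a reference family with empty kernels and payment $(1+L^2\sigma/2)Q$, adding the same constant to all payments of both menus. The steady agents with $\kappa_i>1+L^2\sigma$ prefer the baskets by at least $G=L^2\sigma Q/4$. By (2), typical agents have $\kappa_i\le1+O(\sigma)$, and they prefer the empty kernels by at least $G$. Leaving out the outsiders, we have a certificate of type (a) in step 3.

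Otherwise, all but $O(n/H^2)$ agents are *regular*, meaning that they are not outsiders and have $|\kappa_i-1|=O(L^9\sigma)$. For $\sigma>L^{-9}$ this bound is trivial. For $\sigma\le L^{-9}$, the lower bound on $\kappa_i$ follows from (2) and $u_i\le D<L\sigma$.

It now suffices to find $Q$ and a family of *special* $Q$-baskets with two properties. Steadiness refers to the first reference family for this $Q$.

- (P) There are $k$ regular steady agents with slack $\Omega(H\sigma\ell)$ on every special basket.
- (S) Whichever $2n$ special baskets are removed, $k$ regular agents each have slack $O(\sigma\ell)$ on a remaining one.

Indeed, put $G=L^{10}\sigma\ell$, so that the last term of (3) is $O(G/L)$ for regular agents. Make one menu from the first reference family, with all payments raised by $2G$. Make the other from the second reference family together with the special baskets, whose payments are raised by $4G$.

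In the second menu, the agents of (S) have level at least $\kappa_iQ+4G-O(G/L)$, and those of (P) have level at most $\kappa_iQ+O(G/L)$. So the two groups rank the menus oppositely, each by at least $G$. By Lemma 1(b) we can take $X=O((\ell+G)\log n)$. Condition (a) then holds if $\sigma\le L^{-9}$, and condition (b) holds otherwise.

By the choice of $\sigma$, more than $n/L^{17}$ agents have $\Pr[s_i(t)>\sigma/2]>L^{-9}$. Let $J$ be the set of pieces on which at least $n/H$ agents have $s_i>\sigma/2$. Averaging gives $\Pr[J]\ge1/H$. Put
$$T_i=\{t\in J: s_i(t)\le\sigma/H^6\}.$$
Call agent $i$ *sparse* if $\Pr[T_i]\le H^{-14}$, and *dense* otherwise. For a dense agent $j$, let $I_j$ be the set of regular agents $i$ with
$$\Pr[s_i(t)>\sigma/H^2\mid t\in T_j]\le H^{-3}.$$

*Case B1: at least $n/2$ agents are sparse.* We use step 3, with $k=H^{12}$ and $Q=H^7\ell$. Choose $k$ sparse, regular, steady agents, and let $J'$ be $J$ without their sets $T_i$. Then $\Pr[J']\ge1/(2H)$. So at least $n/(4H)$ agents are each assigned probability at least $1/(4Hn)$ within $J'$.

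Each of these agents is assigned $\Omega(H^{10})$ sample pieces in $J'$, and we make $H^2$ special baskets from them. The chosen agents have $s_i>\sigma/H^6$ throughout $J'$, which gives (P). The owner of a basket has slack zero on it, and removing $2n$ baskets exhausts at most $2n/H^2$ owners. This gives (S).

In the remaining cases at least $n/2$ agents are dense. We use step 4, with $k=H^{24}$.

*Case B2: some dense agent $j$ has $|I_j|\ge k$.* Take $Q=H^2\ell$. The sample has $\Omega(nH^9)$ pieces in $T_j$, and we make $10n$ special baskets from them.

Fix $i\in I_j$. With probability $1-O(1/H)$, all pieces of a basket have $s_i\le\sigma/H^2$, and then her slack is at most $\sigma\ell$. W.h.p. this holds for more than $2n$ baskets, which gives (S).

Since $T_j\subseteq J$, at least $n/(2H)$ agents have $\Pr[s_i>\sigma/2\mid T_j]\ge1/(2H)$. W.h.p. every basket contains $\Omega(H)$ such pieces for each of them. Most of these agents are regular and steady, which gives (P).

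*Case B3: every dense agent $j$ has $|I_j|<k$.* Take $Q=H^6\ell$. A random set $P$ of $k$ regular steady agents meets a given $I_j$ with probability at most $2k^2/n=o(1)$. Fix a set $P$ that misses $I_j$ for at least $n/4$ dense regular agents $j$.

Divide the third part of the sample evenly among the agents. Each such agent $j$ receives $\Omega(H^9)$ pieces in $T_j$, and we make $H^2$ special baskets from them. Her slack on these baskets is at most $\sigma\ell$, which gives (S) as in Case B1.

For $i\in P$ we have $i\notin I_j$. So w.h.p. each of these baskets contains $\Omega(H^3)$ pieces with $s_i>\sigma/H^2$. This gives (P). ∎

### Counting Queries

Steps 1 and 2 use $\tilde O(n)$ points and give $k>k_0$. Steps 3 and 4 use $\tilde O(nH^{11})$ and $\tilde O(nH^{23})$ points, including Lemma 8, and they give $k=H^{12}$ and $k=H^{24}$. So for $k_0=L$ the number of points is $\tilde O(nk/L)$ in every case. Since $H^{23}=L^{621}\le n^{0.45}$, it is always $O(n^{3/2})$. This proves the Split property, and completes the proofs of Theorems 1 and 2.
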